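# Projections in well-separated directions: exact bounds in the plane and in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen bounded the number of $r$-separated directions in which a planar set of positive one-dimensional content has a small projection at scale $\delta$. We determine the largest possible value of this number up to a constant factor, for all scales and for sets of every dimension $0<t<2$. We also prove bounds for projections onto lines in $\mathbb R^d$, sharp up to constants when $t\ge d-1$. Finally, we find the sharp exponent for positive-density subsets of nets in every Grassmannian.

## 1. Introduction

Write $N(A,\rho)$ for the $\rho$-covering number of $A$, and $\pi_V$ for orthogonal projection onto $V$. The Grassmannian $G(d,k)$ has the metric $\|\pi_V-\pi_W\|$ and the invariant probability measure $\gamma$.

Fix $0<t<d$ and $\kappa>0$. A *$t$-set* is a compact set $K\subset B(0,1)\subset\mathbb R^d$ with $\mathcal H^t_\infty(K)\ge\kappa$. Constants in $\lesssim$ and $\asymp$ depend only on $d,t,\kappa$, unless stated otherwise. In sharpness statements, $\kappa$ is smaller than a constant depending on $d,t$. Throughout, $0<\delta\le r\le1$.

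Let $K$ be a planar $1$-set, let $1/2\le s<1$, and put $E_s=\{e\in S^1:N(\pi_eK,\delta)\le\delta^{-s}\}$. The main theorem of Orponen [O] is
$$N(E_s,r)\lesssim \log(1/\delta)\,\min\{\delta^{-s}(\delta/r)^{1/2},\ 1/r\}.\tag{1}$$
He showed that the exponents are sharp for $r\le\delta^s$ and left sharpness for larger $r$ open.

### Results

For $M\ge1$, let $\mathcal N_t(\delta,r,M)$ be the supremum of $N(\{e\in S^1:N(\pi_eK,\delta)\le M\},r)$ over planar $t$-sets $K$.

**Theorem 1.** For $0<t<2$ we have $1+\mathcal N_t(\delta,r,M)\asymp\min\{1/r,\,1+\Psi\}$, where
$$\Psi=\begin{cases}
M^{1/t}\,\delta/r+\big(M^2(\delta/r)^t\big)^{1/(1+t)},&t<1,\\[2pt]
(M\delta/r)\log(2+M\delta/r)+M(\delta/r)^{1/2},&t=1,\\[2pt]
(M\delta)^{1/(2-t)}/r+\big(M^2\delta^tr^{t-2}\big)^{1/(3-t)},&t>1.
\end{cases}$$
In particular, in Orponen's setting, for $\delta\le1/2$,
$$\sup_KN(E_s,r)\asymp\min\Big\{\delta^{-s}\Big(\frac\delta r\Big)^{1/2}+\delta^{-s}\,\frac\delta r\,\log\frac1\delta,\ \ \frac1r\Big\}.\tag{2}$$

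Thus the logarithm in (1) can be removed when $r\ge\delta\log^2(1/\delta)$, it is necessary when $r=\delta$, and the exponents are sharp for every $r$.

Theorem 1 follows from a result in all dimensions. For finite $E\subset G(d,k)$ put
$$M(K,E)=\max_{V\in E}N(\pi_VK,\delta).$$

**Theorem 2.** There are constants $C_0\ge3$ and $c_0>0$ with the following property. Let $n\in\mathbb N$, $\theta=nr^{d-1}$ and $q=\theta/r$, and assume $q\ge C_0$. Put
$$\Phi=\begin{cases}
\min\{(\theta/\delta)^t,\ q^{1-1/d}(\theta/\delta)^{t/d}\},&t<1,\\[2pt]
\min\{\theta/(\delta\log q),\ q^{1-1/d}(\theta/\delta)^{1/d}\},&t=1,\\[2pt]
\min\{\theta^{(d-t)/(d-1)}/\delta,\ (n\,\theta^{d-t}\delta^{-t})^{1/d}\},&t>1.
\end{cases}$$

(a) For every $t$-set $K\subset\mathbb R^d$ and every $r$-separated set $E\subset G(d,1)$ of $n$ lines, $M(K,E)\gtrsim\Phi$.

(b) Suppose $\theta\le c_0$. If $d=2$, or $t\ge d-1$, or $\theta\ge c_0/2$, then there are such $K,E$ with $M(K,E)\lesssim\Phi$.

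The hypothesis $q\ge C_0$ says that $E$ has too many elements to lie in one hyperplane. In the plane it is just $n\ge C_0$. For example, when $t=d-1\ge2$, the $r$-covering number of $\{V:N(\pi_VK,\delta)\le M\}$ is
$$\lesssim r^{2-d}+(M\delta/r)^{d-1}+M^{d/2}(\delta/r)^{(d-1)/2}.$$
This is attained whenever it lies between $Cr^{2-d}$ and $r^{1-d}$.

**Theorem 3.** Let $1\le k<d$ and $\theta_0>0$, and let $r\le r_0(d,\theta_0)$. If $K\subset\mathbb R^d$ is a $t$-set and $E\subset G(d,k)$ is $r$-separated with $n\ge\theta_0r^{-k(d-k)}$ elements, then
$$M(K,E)\gtrsim_{\theta_0}\ell^{-2}\min\{\delta^{-t},\ \delta^{-k},\ (n\,\delta^{-kt})^{1/d}\}.$$
Here $\ell=1$ if $t>k$, and $\ell=\log(2/\delta)$ if $t\le k$. Conversely, for all $\delta\le r\le 1$ there are such $K,E$ with $n\gtrsim r^{-k(d-k)}$ for which $M(K,E)$ is at most a constant times the minimum.

### The best previous results, and what is new

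*In the plane.* Ren and Wang [RW], building on Orponen and Shmerkin [OS1], obtained the sharp projection exponent $\min\{t,1,(\alpha+t)/2\}$ for $\alpha$-dimensional Frostman sets of directions. Wang and Wu [WW] proved versions under a two-ends condition, and [OS2] weakens the assumptions on $K$.

These estimates all lose a factor $\delta^{\varepsilon}$, so none of them implies (1). I do not claim the planar exponents as new: up to that loss they should follow from [WW] by a two-ends reduction. What is new in Theorem 1 is the exact order of magnitude.

*In higher dimensions.* Here our exponents also exceed those given by the known estimates. For $\alpha$-dimensional Frostman sets of lines, the hyperplane Furstenberg estimates of Csörnyei and Stull [CS] and Nie [N] give an exponent of at most $\min\{t,1,(\alpha+t-d+2)_+/2\}$. For a net of $\delta^{-\alpha}$ lines, Theorem 2 gives $\min\{t,1,(\alpha+t)/d\}$. When $d\ge3$, this is strictly larger unless the former already equals $\min\{t,1\}$.

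For general $k$, He [H] obtained the exponent $kt/d+\varepsilon$ under a non-concentration condition. Cohen, Shmerkin, Wang and Zakharov [CSWZ] obtained $\min\{t,k\}$ for directions spread out at nearly all scales down to $\delta$. That hypothesis excludes $\delta^\tau$-separated sets with fixed $\tau<1$. Theorem 3 gives the sharp exponent $\min\{t,k,(\alpha+kt)/d\}$ for positive-density subsets of nets.

I make no sharpness claim for Theorem 2 outside the cases in (b), nor for the power of $\ell$ in Theorem 3.

### Method

No Furstenberg set estimate is used. The main new step, in Section 3, enlarges each projection to a level set of its maximal function. If the projections are enlarged by a factor $1/\beta$, then the set they cut out grows in volume by a factor $\gtrsim\beta^{-d}$, however clustered the directions are. We apply a high–low estimate, in the spirit of [GSW], only after this enlargement. The argument combines the classical good-$\lambda$ idea with a covering by Macbeath regions, as in [ELR].

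For $t\le1$ we use a cell decomposition, as Orponen did, and apply it separately at each frequency when $t=1$.

## 2. Setup and two $L^2$ estimates

Let $E\subset G(d,k)$ be $r$-separated with $n$ elements, and put $\theta=nr^{k(d-k)}\lesssim1$. The symbols $\mathbb E$ and $\mathbb P$ refer to a uniformly chosen $V\in E$.

For a unit vector $z$, we have $\gamma\{|\pi_Vz|\le a\}\lesssim a^k$ and $\gamma\{\operatorname{dist}(z,V)\le a\}\lesssim a^{d-k}$ by [M, Lemma 3.11]. The $r/3$-balls centred in $E$ are disjoint and have measure $\asymp r^{k(d-k)}$. Hence, for $z\neq0$ and $a\ge0$,
$$\mathbb P(|\pi_Vz|\le a|z|)\lesssim\frac{(a+r)^k}{\theta},\qquad
\mathbb P(\operatorname{dist}(z,V)\le a|z|)\lesssim\frac{(a+r)^{d-k}}{\theta}.\tag{3}$$

Let $K$ be a $t$-set, with closed $\delta$-neighbourhood $K_\delta\subset B(0,2)$. Convolve a Frostman measure on $K$ with normalised Lebesgue measure on $B(0,\delta)$. This gives a probability measure $\mu$ on $K_\delta$ with
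$$\mu(B(x,\rho))\lesssim\rho^t\quad(\rho>0),\qquad d\mu\lesssim\delta^{t-d}\,dx.\tag{4}$$
Write $M=M(K,E)$. Let $A_V\subset V$ be the open $3\delta$-neighbourhood of $\pi_VK$. Then
$$|A_V|\le\lambda:=(8\delta)^kM.$$

A *kernel* is a smooth real radial function $\zeta$ on $\mathbb R^k$ supported in $B(0,4)$. We regard it as a function on each $V$, and write $\zeta_\rho=\rho^{-k}\zeta(\cdot/\rho)$. It is *cancellative* if $|\hat\zeta(\xi)|\lesssim|\xi|^d$. Only finitely many fixed kernels will be used.

Fix a kernel $\phi$ supported in $B(0,1)$ with $\hat\phi(\xi)=1+O(|\xi|^d)$. A suitable linear combination of dilates of a bump function has this property. Then $\psi=\phi-\phi_2$ is cancellative.

**Lemma 4.** (i) Let $\zeta$ be cancellative, and let $0\le\nu\le\mu$ have mass $m$. Then
$$\mathbb E\|\zeta_\rho*\pi_V\nu\|_2^2\lesssim\theta^{-1}\big(m\rho^{t-k}+m^2(r/\rho)^k\big).$$
The second term may be omitted if $\rho\ge r$.

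(ii) For any $f_V\in L^2(V)$,
$$\big\|\mathbb E\,(f_V-\phi_r*f_V)\circ\pi_V\big\|^2_{L^2(B(0,4))}\lesssim\theta^{-1}r^{d-k}\,\mathbb E\|f_V\|_2^2.$$

*Proof.* Fix an even function $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $B(0,4)$. Suppose that $w$ is radial and $0\le w(\xi)\lesssim\min\{|\xi|^d,(1+|\xi|)^{-p}\}$ for some $p\ge0$. We claim that the measure $\tau=\mathbb E\,(w\,\mathcal H^k|_V)$ satisfies
$$\tau(B(\eta,r))\lesssim\theta^{-1}r^d(1+|\eta|)^{-p}.$$
Each $V$ meets the ball in measure $O(r^k)$. If $|\eta|\le r$, then $w\lesssim r^d$ on the ball, which suffices. If $|\eta|>r$, then by (3) the probability that $V$ meets the ball is $\lesssim\theta^{-1}r^{d-k}(1+|\eta|^{-1})^{d-k}$, and the bound on $w$ gives the claim. Since $\hat\chi$ decays rapidly, it follows that
$$\int r^{-d}\,|\hat\chi((\eta-\xi)/r)|\,d\tau(\xi)\lesssim\theta^{-1}(1+|\eta|)^{-p}.\tag{5}$$

For (i), take $w=\hat\zeta^2$ and $p=d+1$. The function $H(z)=\mathbb E\,(\zeta*\zeta)(\pi_Vz)$ has Fourier transform $\tau$, and the quantity to be estimated is
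$$\rho^{-k}\iint H((x-y)/\rho)\,d\nu(x)\,d\nu(y).$$
Split $H=H\chi(r\,\cdot)+H(1-\chi(r\,\cdot))$. By (5), the first part contributes
$$\lesssim\theta^{-1}\rho^{d-k}\int|\hat\nu(\xi)|^2(1+\rho|\xi|)^{-d-1}\,d\xi\lesssim\theta^{-1}m\rho^{t-k}.$$
Here we used $\int_{|\xi|\le R}|\hat\nu|^2\lesssim R^d\iint e^{-\pi R^2|x-y|^2}d\nu\,d\nu\lesssim mR^{d-t}$.

The second part vanishes for $|z|\le4/r$. For larger $|z|$, (3) gives $|H(z)|\lesssim\mathbb P(|\pi_Vz|\le8)\lesssim r^k/\theta$. So this part contributes $\lesssim\theta^{-1}m^2(r/\rho)^k$. It contributes nothing if $\rho\ge r$, because $|x-y|\le4$.

For (ii), take $w=|1-\hat\phi|^2$ and $p=0$. Pair the function in question with $h\in L^2$ supported in $B(0,4)$. By Plancherel on each $V$ and Cauchy–Schwarz, the square of the pairing is at most
$$\mathbb E\|f_V\|_2^2\cdot r^{-k}\int|\hat h(\xi/r)|^2\,d\tau(\xi).$$
Since $h=h\chi$, we have $|\hat h|^2\lesssim|\hat h|^2*|\hat\chi|$. By (5), the last integral is $\lesssim\theta^{-1}r^d\|h\|_2^2$. ∎

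## 3. The case $t>k$: enlarging the projections

Assume $t>k$ and the hypotheses of either Theorem 2(a) or Theorem 3. In the latter case constants may depend on $\theta_0$. Put
$$\lambda_0=\theta^{(d-t)/(d-k)}.$$
Let $\varepsilon>0$ be a small constant, fixed in §3.1. If $\lambda\ge\varepsilon\lambda_0$, then $M\gtrsim\lambda_0\delta^{-k}$, and the desired bound holds. So assume
$$\beta:=\frac{\lambda}{\varepsilon\lambda_0}<1.$$

Let $A_V^*$ be the union of all open balls $B\subset V$ with $|A_V\cap B|>\beta|B|$. This open set contains $A_V$. By the Hardy–Littlewood maximal inequality,
$$|A_V^*|\lesssim\lambda/\beta=\varepsilon\lambda_0.$$
Define
$$u_V(x)=\operatorname{dist}(\pi_Vx,\,V\setminus A_V^*),\qquad a_V(x)=r^{-k}|A_V^*\cap B(\pi_Vx,2r)|.$$
We have $u_V\ge\delta$ on $K_\delta$. If $x\in K_\delta$ and $\rho\ge u_V(x)$, the open ball of radius $2\rho$ about $\pi_Vx$ is not contained in $A_V^*$. Therefore
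$$|A_V\cap B(\pi_Vx,\rho)|\lesssim\beta\rho^k\qquad(\rho\ge u_V(x)).\tag{6}$$

### 3.1 Low and high frequencies

The next lemma is an $L^2$–$L^\infty$ splitting. Its numerology is that of Dąbrowski, Orponen and Villa [DOV].

**Lemma 5.** $\int\mathbb E\,a_V\,d\mu\lesssim\varepsilon^{1/2}$.

*Proof.* Choose $\rho_0=2^jr\le1$, with $j\ge0$ an integer, such that $\rho_0\asymp\theta^{1/(d-k)}$. This is possible because either $k=1$ and $\theta\ge r^{d-1}$, or $\theta\asymp1$. Let $\sigma\ge\mathbf 1_{B(0,2)}$ be a kernel supported in $B(0,3)$. Then
$$\int a_V\,d\mu\le\int_{A_V^*}\sigma_r*\pi_V\mu.$$
Decompose
$$\sigma_r=\sigma_r*\phi_{\rho_0}+\Big[(\sigma-\sigma*\phi)_r+\sum_{i=0}^{j-1}\sigma_r*\psi_{2^ir}\Big],$$
and write correspondingly $\sigma_r*\pi_V\mu=b_V+g_V$.

Inside $B(0,2)$, the preimage under $\pi_V$ of a $\rho_0$-ball is covered by $O(\rho_0^{k-d})$ balls of radius $\rho_0$. Thus $\|b_V\|_\infty\lesssim\rho_0^{t-d}\asymp1/\lambda_0$.

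The kernel $\sigma-\sigma*\phi$ is cancellative. Lemma 4(i) and a geometric sum, using $t>k$, give $\mathbb E\|g_V\|_2^2\lesssim\theta^{-1}\rho_0^{t-k}\asymp1/\lambda_0$. Since $|A_V^*|\lesssim\varepsilon\lambda_0$, the two terms contribute $O(\varepsilon)$ and $O(\varepsilon^{1/2})$. ∎

Let $F=\{x\in K_\delta:\mathbb E\,a_V(x)\le\varepsilon^{1/4}\}$. For small $\varepsilon$, Lemma 5 gives $\mu(F)\ge1/2$. By (4),
$$|F|\gtrsim\delta^{d-t}.\tag{7}$$
If $u_V(x)>r$, then $a_V(x)\gtrsim1$. So, for small $\varepsilon$,
$$\mathbb P(u_V(x)>r)\le1/4\qquad(x\in F).\tag{8}$$
Define
$$\Omega=\big\{y\in B(0,4):\ \mathbb E\,(\mathbf 1_{A_V^*}-\phi_r*\mathbf 1_{A_V^*})(\pi_Vy)\ge1/4\big\}.$$
Lemma 4(ii) gives
$$|\Omega|\lesssim\theta^{-1}r^{d-k}\lambda_0.\tag{9}$$

**Lemma 6.** Let $x\in F$ and $y\in B(0,4)$. Suppose that $|\pi_V(y-x)|\le\max\{r,u_V(x)\}$ for all $V\in E$, and that $\mathbb P(\pi_Vy\in A_V^*)\ge1/2$. Then $y\in\Omega$, provided $\varepsilon$ is small.

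*Proof.* We have $|\phi_r*\mathbf 1_{A_V^*}(\pi_Vy)|\lesssim a_V(x)$ for every $V$. If $u_V(x)\le r$, this holds because $B(\pi_Vy,r)\subset B(\pi_Vx,2r)$. Otherwise it holds because $a_V(x)\gtrsim1$. The average defining $\Omega$ is therefore at least $1/2-O(\varepsilon^{1/4})$. ∎

Now fix $\varepsilon$, so that $\beta\asymp\lambda/\lambda_0$.

### 3.2 Proof of Theorem 2(a) for $t>1$

Let $k=1$. For $x\in F$ and $a>0$, define the convex set
$$R_a(x)=\{y:\ |\pi_V(y-x)|<a\,u_V(x)\ \text{ for all }V\in E\}.$$

*Step 1: $R_1(x)\subset\Omega$.* Let $y\in R_1(x)$. Then $\pi_Vy\in A_V^*$ for every $V$. By (8), $|\pi_V(y-x)|\le r$ for at least three quarters of the lines. If $|y-x|>1$, then (3) would give $3/4\lesssim r/\theta=1/q$, which is false when $C_0$ is large. So $|y-x|\le1$, and Lemma 6 applies. In particular $R_1(x)$ is bounded, so the lines in $E$ span $\mathbb R^d$.

*Step 2: $|F\cap R_1(x)|\lesssim\beta^d|R_{1/5}(x)|$.* Let $e_V$ be a unit vector spanning $V$, and put $v_V=e_V/u_V(x)$. Choose $V_1,\dots,V_d\in E$ maximising $|\det(v_{V_1},\dots,v_{V_d})|$. By Cramer's rule, every $v_V$ is a linear combination of these $d$ vectors with coefficients in $[-1,1]$. Hence the parallelepiped
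$$\Pi=\{y:\ |v_{V_j}\cdot(y-x)|<1,\ j=1,\dots,d\}$$
satisfies $R_1(x)\subset\Pi\subset R_d(x)$.

In the coordinates $(e_{V_j}\cdot y)_{j=1}^d$, the set $\Pi$ is a product of intervals. By (6), $A_{V_j}$ has density $O(\beta)$ in the $j$th interval. Since $\pi_{V_j}F\subset A_{V_j}$,
$$|F\cap\Pi|\lesssim\beta^d|\Pi|\le\beta^d(5d)^d|R_{1/5}(x)|.$$

*Step 3: covering.* Suppose $x,y\in F$ and $R_{1/5}(x)$ meets $R_{1/5}(y)$. Fix $V$ and put $b=|\pi_V(y-x)|$. Since $u_V(y)\le u_V(x)+b$,
$$5b<u_V(x)+u_V(y)\le2u_V(x)+b.$$
So $b<u_V(x)$ for every $V$, that is, $y\in R_1(x)$.

Choose a maximal disjoint family $R_{1/5}(x_i)$ with $x_i\in F$. It is finite because $u_V\ge\delta$ on $F$. The sets $R_1(x_i)$ cover $F$, so Steps 1 and 2 give
$$|F|\lesssim\beta^d\sum_i|R_{1/5}(x_i)|\le\beta^d|\Omega|.$$

Finally, $\theta^{-1}r^{d-1}=1/n$. Thus (7) and (9) give $\delta^{d-t}\lesssim(\lambda/\lambda_0)^d\lambda_0/n$. Since $\lambda=8M\delta$ and $\lambda_0^{d-1}=\theta^{d-t}$, this says $M^d\gtrsim n\,\theta^{d-t}\delta^{-t}$. ∎

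## 4. Proof of Theorem 2(a) for $t\le1$

We use the cutting theorem of Chazelle and Friedman; see [C]. *Given $h$ hyperplanes in $\mathbb R^d$ and $1\le D\le h$, one can cover $\mathbb R^d$ by $O(D^d)$ closed, possibly unbounded, $d$-dimensional simplices, such that the interior of each meets at most $h/D$ of the hyperplanes.*

For a kernel $\zeta$, put
$$I(\zeta,\rho)=\mathbb E\int_{A_V}\zeta_\rho*\pi_V\mu.$$
Note that $I(\phi,\delta)=1$.

**Lemma 7.** For every $D\ge1$,
$$|I(\zeta,\rho)|^2\lesssim(\lambda/D+\rho)\,D^{2d}\,\sup_\nu\mathbb E\|\zeta_\rho*\pi_V\nu\|_2^2,$$
where the supremum is over measures $0\le\nu\le\mu$ of mass at most $D^{-d}$.

*Proof.* On each line $V\in E$ choose $\lceil D\rceil$ points so that each complementary interval meets $A_V$ in measure at most $\lambda/D$. Their preimages are $n\lceil D\rceil$ hyperplanes. Apply the cutting theorem to them.

Suppose the interior of a simplex $S$ meets $h_V$ of the hyperplanes belonging to $V$. Then $\sum_Vh_V\le2n$ and $|A_V\cap\pi_VS|\le(h_V+1)\lambda/D$. Hence $\mathbb E|A_V\cap\pi_VS|\le3\lambda/D$.

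Write $\mu=\sum_S\mu_S$, with $\mu_S\ge0$ supported in $S$. Split each nonzero $\mu_S$ into $\lceil D^d\mu_S(\mathbb R^d)\rceil$ equal scalar multiples. This expresses $\mu$ as a sum of $O(D^d)$ measures $\nu$, each of mass at most $D^{-d}$ and supported in one simplex $S$. The function $\zeta_\rho*\pi_V\nu$ is supported within $4\rho$ of the interval $\pi_VS$. By Cauchy–Schwarz,
$$\Big|\mathbb E\int_{A_V}\zeta_\rho*\pi_V\nu\Big|^2\le(3\lambda/D+8\rho)\,\mathbb E\|\zeta_\rho*\pi_V\nu\|_2^2.$$
Take square roots and sum over $\nu$. ∎

Next we use Kaufman's pair-counting argument. Let $\rho\le r$. By (3), the probability $\mathbb P(|\pi_V(x-y)|\le8\rho)$ is $O(1/q)$ when $|x-y|\ge\rho/r$. Otherwise it is $\lesssim\min\{1,\rho/(\theta|x-y|)\}$. Sum over dyadic distances between $\rho/\theta$ and $\rho/r$, whose ratio is $q$. For $0\le\nu\le\mu$ of mass $m$, this gives
$$\mathbb E\|\phi_\rho*\pi_V\nu\|_2^2\lesssim\frac1\rho\iint\mathbb P(|\pi_V(x-y)|\le8\rho)\,d\nu\,d\nu\lesssim\frac1\rho\Big(\frac{m^2}q+Lm\Big(\frac\rho\theta\Big)^t\Big),$$
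where $L=1$ if $t<1$ and $L=\log q$ if $t=1$. By Lemma 7,
$$|I(\phi,\rho)|^2\lesssim\Big(\frac{\lambda}{\rho D}+1\Big)\Big(\frac1q+LD^d\Big(\frac\rho\theta\Big)^t\Big).\tag{10}$$

**The case $t<1$.** Put $P=(\theta/\delta)^t\ge q^t$. Use (10) with $\rho=\delta$ and $D^d=\max\{1,P/q\}$. This gives $\min\{q,P\}\lesssim M/D+1$. If $C_0$ is large, the term $1$ is absorbed, so
$$M\gtrsim D\min\{q,P\}=\min\{P,\ q^{1-1/d}P^{1/d}\}=\Phi.$$

**The case $t=1$.** Put $X(\rho)=(\lambda/\theta)(r/\rho)^{1-1/d}$. At each scale $\rho\le r$ choose $D^d=r/\rho$. Then (10) gives the first estimate below, and Lemmas 7 and 4(i) give the second:
$$|I(\phi,\rho)|^2\lesssim\big(X(\rho)+1/q\big)\log q,\qquad|I(\psi,\rho)|^2\lesssim X(\rho)+1/q.$$

Let $j\ge0$ be the largest integer with $2^j\delta\le\min\{r,q\delta\}$. Then $j\lesssim\log q$. Since $1-1/d\ge1/2$, we also have
$$X(2^j\delta)\lesssim\lambda/\theta+q^{-1/2}X(\delta).$$
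The numbers $X(2^i\delta)$ decrease geometrically in $i$. Therefore
$$1=I(\phi,2^j\delta)+\sum_{i=0}^{j-1}I(\psi,2^i\delta)\lesssim\Big(\frac{\lambda\log q}{\theta}\Big)^{1/2}+X(\delta)^{1/2}+\frac{\log q}{\sqrt q}.$$
The last term is absorbed when $C_0$ is large. Thus $\lambda\gtrsim\theta/\log q$ or $\lambda\gtrsim\theta(\delta/r)^{1-1/d}$. Dividing by $\delta$ gives $M\gtrsim\Phi$. ∎

## 5. The lower bound in Theorem 3

In this section $\theta\ge\theta_0$, and constants may depend on $\theta_0$. For surjective linear maps $L_1,\dots,L_d:\mathbb R^d\to\mathbb R^k$, consider the Brascamp–Lieb inequality
$$\int_{\mathbb R^d}\prod_{j=1}^d(f_j\circ L_j)^{1/k}\le C\prod_{j=1}^d\Big(\int f_j\Big)^{1/k},\qquad f_j\ge0.\tag{11}$$
We use two published facts.

- By [BCCT], (11) holds with a finite constant if $k\dim W\le\sum_j\dim L_jW$ for every subspace $W\subset\mathbb R^d$.
- By [BBFL], if the constant is finite for one tuple of maps, then it is uniformly bounded in a neighbourhood of that tuple.

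**Lemma 8.** Let $r\le r_0(d,\theta_0)$. If $B_V\subset V$ are Borel sets with $|B_V|\le b$, then
$$\big|\{x\in\mathbb R^d:\mathbb P(\pi_Vx\in B_V)\ge1/2\}\big|\lesssim b^{d/k}.$$

*Proof.* We first show that (11) holds for almost every tuple. Fix $w_1,\dots,w_d\in\mathbb R^k$, any $k$ of which are independent. Consider the linear map
$$Y\mapsto(L_jYw_j)_{j=1}^d$$
from $d\times k$ matrices to $(\mathbb R^k)^d$. If it is injective, then restricting it to matrices with columns in $W$ gives $k\dim W\le\sum_j\dim L_jW$.

Its determinant is a polynomial in the $L_j$. To see that this polynomial is nonzero, let $L_j$ select the coordinates $j,\dots,j+k-1$ modulo $d$. If $Y$ is in the kernel, then each row of $Y$ is orthogonal to $k$ of the $w_j$, so $Y=0$.

Thus (11) holds for the projections onto $\gamma^d$-almost every tuple of $k$-planes. Choose a compact set of such tuples with measure at least $1-\eta$. The constant in (11) is bounded on its $r_0$-neighbourhood, for some $r_0>0$. Call the tuples in this neighbourhood *good*.

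The $r/3$-balls around the other tuples of $E^d$ are disjoint and miss the compact set. So those tuples form a fraction $O(\eta\theta_0^{-d})$ of $E^d$. Choose $\eta$ to make this fraction at most $2^{-d-1}$.

Each $x$ in the set to be estimated lies in $\bigcap_j\pi_{V_j}^{-1}B_{V_j}$ for a fraction at least $2^{-d}$ of all tuples in $E^d$. The good tuples with this property therefore form a fraction at least $2^{-d-1}$. For a good tuple, (11) bounds the volume of the intersection by $O(b^{d/k})$. Integrating in $x$ proves the lemma. ∎

**The case $t>k$.** We continue from §3.1, now with $\lambda_0\asymp1$. For $x\in F$, let $v=v(x)$ be a median of the numbers $u_V(x)$. By (8), $\delta\le v\le r$. Since $u_V(x)\ge v$ for at least half of the $V$, Lemma 6 shows that the open ball of radius $v$ about $x$ lies in $\Omega$.

Apply Lemma 8 with $B_V=A_V\cap B(\pi_Vx,5v)$ if $u_V(x)\le v$, and $B_V=\emptyset$ otherwise. By (6),
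$$|F\cap B(x,5v)|\lesssim\beta^{d/k}v^d.$$
The Vitali covering lemma gives $|F|\lesssim\beta^{d/k}|\Omega|$. By (7) and (9), $\delta^{d-t}\lesssim(M\delta^k)^{d/k}r^{d-k}$. Hence $M^d\gtrsim n\delta^{-kt}$.

**The case $t\le k$.** Put $m=\min\{1,\delta^tr^{-k}\}\ge\delta^t$. Call a dyadic subcube of $[-4,4)^d$ *heavy* if its $\mu$-measure is at least $m$. Heavy cubes have side $\gtrsim\delta$, so they occur in $O(\ell)$ generations.

The maximal non-heavy cubes partition $[-4,4)^d$. There are at least $1/m$ of them, and each has a heavy parent. So there is a family $\mathcal Q$ of $\gtrsim1/(m\ell)$ heavy cubes with a common side $\rho\gtrsim\delta$.

For $Q\in\mathcal Q$ let $\nu=\mu|_Q/\mu(Q)$. By (3) and (4),
$$\mathbb E\,(\nu\times\nu)\{|\pi_V(x-y)|\le\delta\}\lesssim r^k+\ell\delta^t/m\lesssim\ell\delta^t/m.$$
Tile each $V$ by cubes of diameter $\delta$. By Markov's inequality and Cauchy–Schwarz, for at least half of the $V$ the set $\pi_V(K_\delta\cap Q)$ meets at least $N_0:=cm\delta^{-t}/\ell$ tiles.

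Given $V$, let $B_V$ be the union of the sets $\pi_VQ$ over the cubes $Q\in\mathcal Q$ with this property. The whole set $\pi_VK_\delta$ meets $O(M)$ tiles. So a maximal $C\rho$-separated subfamily of these sets $\pi_VQ$ has $O(M/N_0)$ members, and $|B_V|\lesssim\rho^kM/N_0$.

Lemma 8 now gives $\#\mathcal Q\cdot\rho^d\lesssim\rho^d(M/N_0)^{d/k}$. Therefore
$$M\gtrsim N_0(m\ell)^{-k/d}\gtrsim\ell^{-2}\delta^{-t}m^{1-k/d}\asymp\ell^{-2}\min\{\delta^{-t},(n\delta^{-kt})^{1/d}\}.\qquad∎$$

## 6. Examples

Lattice examples go back to Kaufman and Mattila [KM], and squashed lattices appear in [O]. The sets below lie in a fixed ball. A fixed contraction puts them in $B(0,1)$ without increasing any covering number.

### 6.1 A lattice

Let $\Lambda\subset\mathbb R^d$ be the image of the ring of integers of a totally real field of degree $d$ under its $d$ real embeddings. Then $|x_1\cdots x_d|\ge1$ for nonzero $x\in\Lambda$. So an axis-parallel box $R$ contains $O(1+|R|)$ points of $\Lambda$.

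For $0<\Delta\le1$, put
$$Z=\Delta^{t/d}\Lambda\cap[0,1]^d,\qquad K^\Delta=Z+[0,\Delta]^d.$$
Then $\#Z\asymp\Delta^{-t}$. Let $\mu^\Delta$ be the convolution of the uniform probability measures on $Z$ and on $[0,\Delta]^d$.

An axis-parallel box $R$ with sides $b_i$ meets $O(1+\Delta^{-t}\prod_i(b_i+\Delta))$ of the small cubes. It contains at most a fraction $\prod_i\min\{1,b_i/\Delta\}$ of each. Hence
$$\mu^\Delta(R)\lesssim\Delta^t\prod_i\min\{1,b_i/\Delta\}+\prod_ib_i.$$
Applying this to $R\cap[0,2]^d$, we obtain
$$\mu^\Delta(R)\lesssim\prod_i\min\{1,b_i\}^{t_i}\quad\text{whenever }0\le t_i\le1\text{ and }\textstyle\sum_it_i=t.\tag{12}$$
In particular, $\mathcal H^t_\infty(K^\Delta)\gtrsim1$.

**Lemma 9.** Let $\eta>0$ and $0<\rho\le1$. Outside a set of measure at most $\eta$, every $W\in G(d,k)$ lies within $O_\eta(\rho)$ of a plane $V$ such that
$$N(\pi_VK^\Delta,\Delta)\lesssim_\eta\min\{\Delta^{-t},\ \Delta^{-k},\ (\rho^{-k(d-k)}\Delta^{-kt})^{1/d}\}.\tag{13}$$

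*Proof.* The first two bounds hold for every $V$. Let $\Lambda^*$ be the dual lattice and put $h=\rho^{-(d-k)/d}$. The convex body
$$\mathcal B_W=\{z:\ |\pi_Wz|\le h,\ |\pi_{W^\perp}z|\le\rho h\}$$
has volume $\asymp h^k(\rho h)^{d-k}=1$. The set of $W$ for which $c\mathcal B_W$ contains a nonzero point of $\Lambda^*$ has measure
$$\lesssim\sum_{z\in\Lambda^*,\ 0<|z|\le2ch}(c\rho h/|z|)^{d-k}\lesssim c^d.$$
Choose $c$ to make this at most $\eta$. For every other $W$, Minkowski's second theorem gives $d$ independent vectors of $\Lambda^*$ in $O_\eta(1)\,\mathcal B_W$.

Their determinant has absolute value $\gtrsim1$. By Laplace expansion, some $k$ of them, say $z_1,\dots,z_k$, satisfy $|\det(\pi_Wz_i)_{i\le k}|\gtrsim_\eta h^k$. Their span $V$ is therefore the graph over $W$ of a linear map of norm $O_\eta(\rho)$.

For $x\in Z$, the point $\pi_Vx$ is determined by the $k$ numbers $z_i\cdot x$. These lie in $\Delta^{t/d}\mathbb Z$ and have size $O_\eta(h)$. So $\#\pi_VZ\lesssim_\eta(h\Delta^{-t/d})^k$, which gives the third bound. ∎

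Take $\Delta=\delta$, $\rho=r$ and $\eta=1/2$. A maximal $r$-separated set of planes satisfying (13) has $\gtrsim r^{-k(d-k)}$ elements. This completes the proof of Theorem 3.

### 6.2 Proof of Theorem 2(b)

Let $C_1$ be a large constant and put $c_0=C_1^{1-d}$. Define
$$\omega=C_1\theta^{1/(d-1)}\le1,\qquad\rho=r/\omega=C_1^{-1}n^{-1/(d-1)},\qquad\Delta=\delta/\omega\le\rho.$$
Say that the line spanned by $(a,1)$, where $a\in\mathbb R^{d-1}$, has *slope* $a$.

Apply Lemma 9 with $k=1$, taking $\eta$ to be half the measure of the set of lines with $|a|\le1/2$. For large $C_1$, we obtain $\gtrsim\rho^{1-d}=C_1^{d-1}n$ slopes with $|a|\le1$ which are $2\rho$-separated and satisfy (13). The implied constant does not depend on $C_1$, so we may fix $C_1$ and select exactly $n$ of these slopes.

Let $E$ consist of the lines with slopes $\omega a$. It is $r$-separated. The map $T(x',x_d)=(x',\omega x_d)$ satisfies
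$$(\omega a,1)\cdot Tx=\omega\,(a,1)\cdot x.\tag{14}$$
Put $J=\lceil\omega^{d-1-t}\rceil$ and
$$K=TK^\Delta+\{(0,j/J):0\le j<J\}.$$
Equip $K$ with the average of the $J$ translates of $T\mu^\Delta$. We check that a ball of radius $b\le1$ has mass $O(b^t)$.

If $t\le d-1$, then $J=1$. Apply (12) with $t_1=\dots=t_{d-1}=t/(d-1)$ and $t_d=0$.

If $t>d-1$, the ball meets $O(1+bJ)$ translates, because $\omega J\lesssim1$. Apply (12) with exponents $(1,\dots,1,t-d+1)$. The mass of the ball is
$$\lesssim(J^{-1}+b)\,b^{d-1}\min\{1,b/\omega\}^{t-d+1}\lesssim b^t.$$

Thus $\mathcal H^t_\infty(K)\gtrsim1$. By (13) and (14),
$$M(K,E)\lesssim J\min\{\Delta^{-t},\ \Delta^{-1},\ (n\Delta^{-t})^{1/d}\}.\tag{15}$$
If $t\ge d-1$, then $J\asymp\omega^{d-1-t}$, so
$$J\Delta^{-1}\asymp\theta^{(d-t)/(d-1)}/\delta,\qquad J(n\Delta^{-t})^{1/d}\asymp(n\theta^{d-t}\delta^{-t})^{1/d}.$$
If $d=2$ and $t\le1$, or if $\theta\asymp1$, then $J\asymp1$, $\Delta\asymp\delta/\theta$ and $n\asymp q^{d-1}$. So in every case of (b), the bound (15) attains each term of $\Phi$, except the term $\theta/(\delta\log q)$ when $t=1$.

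For that term we use the dual of Keich's Kakeya construction [K]. Here $d=2$ or $\theta\asymp1$, so $\omega\asymp\theta$. Let $p$ be the largest integer with $p2^p\le1/\Delta$. Since $1/\Delta\ge q$, we have $p\gtrsim\log q$. Define
$$K'=\Big\{\sum_{i\ge1}\epsilon_i2^{-i}\,(1,0,\dots,0,-i/p):\ \epsilon_i\in\{0,1\}\Big\}.$$
The compact set $TK'$ projects onto $[0,1]$ in the first coordinate, so $\mathcal H^1_\infty(TK')\ge1$.

Let $|a|\le1$ and $a_1\ge0$, and put $j=\lfloor a_1p\rfloor\le p$. For $x\in K'$,
$$(a,1)\cdot x=\sum_{i\ge1}\epsilon_i2^{-i}(a_1-i/p).$$
The sum over $i\le j$ takes at most $2^j$ values, and the rest is $O(2^{-j}/p)$. Since $2^{-j}/p\ge\Delta$, the set of values is covered by $O(1/(p\Delta))$ intervals of length $\Delta$.

Choose $n$ such slopes that are $2\rho$-separated, and let $E'$ consist of the lines with slopes $\omega a$. By (14),
$$M(TK',E')\lesssim\frac1{p\Delta}\lesssim\frac{\theta}{\delta\log q}.$$
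The better of the two examples proves (b). ∎

## 7. Proof of Theorem 1

Covering numbers of symmetric sets in $S^1$ and of their images in $G(2,1)$ are comparable. In the plane, $q=n$ and $\theta=nr$. Write $\Phi=\min\{f_1(n),f_2(n)\}$ and $\Psi=\Psi_1+\Psi_2$, with the terms in the order displayed.

There is $b=b(t)>0$ such that $f_i(n')/f_i(n)\gtrsim(n'/n)^b$ for $n'\ge n\ge3$. Substitution shows that $f_i(\Psi_i)\asymp M$ if $\Psi_i\ge3$, and that $f_i(3)\gtrsim M$ otherwise.

Suppose a $t$-set has projections of covering number at most $M$ onto $n\ge C_0$ lines that are $r$-separated. Theorem 2(a) gives $f_i(n)\lesssim M$ for some $i$, so $n\lesssim1+\Psi_i$. Trivially $n\lesssim1/r$. This proves the upper bound.

For the lower bound, let $n=\lfloor c\min\{1/r,\Psi\}\rfloor$ with $c\le c_0$ small. If $n<C_0$, there is nothing to prove. Otherwise Theorem 2(b) gives $K$ and $n$ lines that are $r$-separated, with $M(K,E)\lesssim\Phi\lesssim c^bM$. For small $c$ this is at most $M$, so $\mathcal N_t\gtrsim n$.

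Finally, let $t=1$, $M=\delta^{-s}$ and $x=M\delta/r\le M$. Then
$$x\log(2M)\le x\log(2+x)+x\log(2r/\delta)\lesssim\Psi.$$
Hence $\Psi\asymp x\log(1/\delta)+M(\delta/r)^{1/2}$. Also $\Psi\ge1$, and a line segment shows that $\mathcal N_1\ge1$. This gives (2). ∎
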